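\documentclass[aps,nofootinbib,showpacs,amsfonts,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\F}{{\cal F}}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{\widetilde\nabla}
\newcommand{\Se}{S^{\rm ext}}
\newtheorem{theorem}{Theorem}
\def\J#1#2#3#4{#1 {\it #2} {\bf #3} #4}

\begin{document}

\title{Physical parametrization of any number of aligned Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a stationary axisymmetric system of $N$ subextreme charged
rotating black holes with struts is uniquely determined by its horizon areas,
angular momenta and charges, together with either the separations or the
interaction forces. The areas, angular momenta and charges of any $N$
subextreme Kerr-Newman black holes occur at arbitrary separations, and each
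force decreases strictly with the length of its strut. The Gabach Clement
inequality is saturated by every constituent in its extreme limit, for any $N$
and without equatorial symmetry. These results rest on the strict convexity of
a thermodynamic potential of the system.
\end{abstract}

\pacs{04.20.Jb, 04.70.Bw, 04.70.Dy}

\maketitle

\section{Introduction}

The Bret\'on-Manko (BM) solution \cite{BMa} describes two identical
counter-rotating Kerr-Newman (KN) sources kept apart by a strut. Manko,
Rabad\'an and Ruiz \cite{MRR} rewrote it in terms of physical quantities and a
separation distance, and showed that its extreme limit saturates the inequality
of Gabach Clement \cite{Gab}. Physical parametrizations were later worked out
for unequal Kerr \cite{Cab1,MRu} and KN \cite{Cab2} binaries. The first law
with a strut term was derived for charged binaries \cite{KZe,GMR} and for
static arrays \cite{GLS}. All this work uses explicit formulae, which quickly
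become unmanageable as rotating constituents are added.

For an arbitrary number $N$ of black holes, Weinstein \cite{Wei} proved
existence and uniqueness in terms of the coordinate lengths of the horizons and
struts, and asked how the forces depend on the parameters. Han, Khuri,
Weinstein and Xiong have recently determined the sign of the forces: they are
attractive in vacuum \cite{HKWX1} and, under regularity hypotheses, in
electrovacuum outside the Majumdar-Papapetrou family \cite{HKWX2}. These
results leave open whether the physical characteristics of the horizons and
struts determine the solution, which values they can take, and whether the
attraction weakens with distance.

In the present paper we address these questions for all $N$ and all angular
momenta and charges, using the horizon areas in place of the Komar masses of
\cite{MRR}. The main step is to show that a Legendre transform of the total
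mass is strictly convex in the rod lengths. The closest results known to us
belong to Riemannian geometry. There, following the harmonic map approach of Li
and Sun \cite{LSu} to toric Ricci-flat metrics, strictly convex potentials for
the cone angles were found by Andersson, Dahl and Nilsson \cite{ADN} and by
Aksteiner \cite{Aks} with the aid of explicit families of solutions. That
setting overlaps ours in the static vacuum case. Our proof uses no soliton
formulae. It combines a pointwise bound on the gradient of the Ernst potentials
with a deformation of the Weyl half-plane adapted to the solution.

\section{The $N$-black-hole solution in physical parameters}

We write the line element as
\be
ds^2=-e^{2U}dt^2+e^{-2u}(d\varphi+w\,dt)^2+e^{2\alpha-2U}(d\rho^2+dz^2),
\qquad U=u+\ln\rho .
\ee
The Einstein-Maxwell equations say that $u$, the twist potential $v$ and the
complex electromagnetic potential $\Phi$ of $\partial_\varphi$ form an
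axisymmetric harmonic map $\Th=(u,v,\Phi)$ into the complex hyperbolic plane
\cite{Wei}. The target metric is
\be
g=du^2+e^{4u}\omega^2+e^{2u}|d\Phi|^2,\qquad
\omega=dv+{\rm Im}(\Phi^*d\Phi),
\ee
and its sectional curvatures lie in $[-4,-1]$. Below, $\nabla$, $\Delta$ and
the norms $\|\cdot\|_p$ refer to flat $\mathbb R^3$, while
$\Delta_2=\partial_\rho^2+\partial_z^2$ and $r^2=\rho^2+z^2$. Integrals with no
indicated domain or measure are taken over the half-plane $\rho>0$ with respect
to $d\rho\wedge dz$. We often use the fact that a bounded subharmonic function
extends subharmonically across the axis.

The poles $z_1<\dots<z_{2N}$ divide the axis into the horizons
$H_i=(z_{2i-1},z_{2i})$, of length $2\s_i>0$, and the axis rods
$\Gamma_0,\dots,\Gamma_N$. We put $H=\bigcup H_i$. The struts
$\Gamma_1,\dots,\Gamma_{N-1}$ have lengths $L_i>0$. On $\Gamma_i$ the pair
$(v,\Phi)$ takes a constant value $p_i=(v_i,\Phi_i)$, and
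\be
2Q_i=\Phi_i-\Phi_{i-1},\qquad
4J_i=v_i-v_{i-1}+{\rm Im}(\Phi_{i-1}^*\Phi_i).
\ee
The real and imaginary parts of $Q_i$ are the electric and magnetic charges,
and $J_i$ is the angular momentum, including its electromagnetic part. Any one
$p_i$ can be moved to zero by an isometry of $g$ that preserves $u$ and all the
$J_j$, $Q_j$. We call such an isometry a translation. {\it The $J_i$ and $Q_i$
are arbitrary and are kept fixed throughout.}

The static vacuum solution with the same rods is
\be
u_0=U_0-\ln\rho,\qquad U_0=\sum_{i=1}^NU_i,\qquad
U_i=-\frac12\int_{H_i}\frac{dz'}{\sqrt{\rho^2+(z-z')^2}} .
\ee
We start from Weinstein's theorem \cite{Wei} (see also section 2.3 of
\cite{HKWX2}). For any poles and any $p_i$ there is a unique axisymmetric
harmonic map, smooth off the closed axis rods, which stays at a bounded
distance from $(u_0,p_i)$ near each point of $\overline\Gamma_i$ and whose
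distance from a KN map tends to zero at infinity. A {\it configuration} will
mean such a solution, up to shifts of $z$ and translations.

Let $s$ be the Euclidean distance to the nearest pole, and put $\bar u=u-u_0$
and $\nt\Th=\nabla\Th-\nabla u_0\otimes\partial_u$. We show in the Appendix
that every configuration satisfies
\be
|\nt\Th|\le C\min(s^{-1/2},s^{-2}),\qquad
\bar u\to0\ \hbox{at infinity},\qquad
(v,\Phi)\to p_i\ \hbox{on }\Gamma_i . \label{adm}
\ee
We also show there that $\bar u\le0$ and $r^2U_r\to M$, where $M$ is the total
mass.

The function $\nu=\alpha-2u-\ln\rho$ obeys
\be
\nu_\rho=\rho(|\Th_\rho|^2-|\Th_z|^2),\qquad
\nu_z=2\rho\langle\Th_\rho,\Th_z\rangle,\qquad
\Delta_2\nu=-|\nabla\Th|^2, \label{nu}
\ee
and is normalized by $\alpha\to0$ at infinity. By (\ref{adm}) we have
$\alpha=O(r^{-2})$, the function $\alpha$ has a constant value $\alpha_i$ on
$\Gamma_i$, and $\nu$ has a constant value $\nu_i$ on $H_i$. The surface
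gravities, areas and forces are
\be
\kappa_i=e^{-\nu_i},\qquad S_i=\frac{4\pi\s_i}{\kappa_i},\qquad
\F_i=\frac14(e^{-\alpha_i}-1),\qquad \F_0=\F_N=0 .
\ee

Near a pole, let $\zeta$ be the axial coordinate measured from the pole towards
the adjacent axis rod. By (\ref{adm}) and (\ref{nu}), the functions
\be
u+\frac12\ln(s-\zeta),\qquad \nu-\frac12\ln\frac{s-\zeta}{2s},\qquad
\alpha-\frac12\ln\frac{s+\zeta}{2s} \label{cont}
\ee
are continuous there. Hence at a pole of $H_i$ whose adjacent axis rod carries
the force $\F$,
\be
S_i(1+4\F)=4\pi\s_i\lim_{s\to0}\frac{e^{-2u}}{s-\zeta}. \label{pole}
\ee

We collect the rod lengths and the physical quantities in two vectors with
$2N-1$ components,
\be
\ell=(2\s_1,L_1,2\s_2,\dots,2\s_N),\qquad
P=(\ln S_1,\alpha_1,\ln S_2,\dots,\ln S_N).
\ee

\begin{theorem}
The function $W(\ell)=\ell\cdot P-4M$ is differentiable and strictly convex on
$(0,\infty)^{2N-1}$, and its gradient is $P$. Consequently, at most one
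configuration exists if one prescribes, besides the $J_i$ and $Q_i$, either
$S_i$ or $\s_i$ for each horizon and either $\F_i$ or $L_i$ for each strut.
\end{theorem}

The second statement follows from the first, because strict convexity gives
\be
(\ell-\ell')\cdot(P-P')>0\qquad\hbox{for }\ell\ne\ell'. \label{mono}
\ee
The gradient formula is a form of the first law of \cite{KZe,GMR,GLS}; the new
assertion is the convexity. The proof takes five steps.

\medskip\noindent{\it 1. The variational principle.}
Call an axisymmetric map, smooth for $\rho>0$, admissible if it satisfies
(\ref{adm}), and put $E(\Th)=\int\rho|\nt\Th|^2$. Integrating (\ref{adm}) from
the axis, along circular arcs near the poles and near infinity, gives two
facts. The distance of an admissible map from $(u,p_i)$ tends to zero on
$\overline\Gamma_i$. The distance $d$ between two admissible maps $\Th$, $\Th'$
with the same rods and the same $p_i$ is bounded and is $O(1/r)$.

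We use the standard convexity argument for reduced energies (cf.\ \cite{SZh}).
Let $T=\exp_\Th^{-1}\Th'$, and let $\tau$ be the tension field of $\Th$,
assumed to lie in $L^{6/5}$. Since the curvature is negative,
$|\nabla\Th'|^2\ge|\nabla\Th|^2+2\langle\nabla\Th,\nabla T\rangle+|\nabla d|^2$.
As $\Delta u_0=0$, this can be written
\[
|\nt\Th'|^2-|\nt\Th|^2\ge|\nabla d|^2-2\langle\tau,T\rangle
+2\,{\rm div}\left[\langle\nt\Th,T\rangle
+\bigl(\langle\partial_u,T\rangle-u'+u\bigr)\nabla u_0\right].
\]
The coefficient of $\nabla u_0$ is $O(d^2)$ and tends to zero on the axis rods,
while $\rho\,\partial_\rho u_0$ is bounded and tends to zero on $H$. The fluxes
through $\rho=\eps$ and through large spheres therefore vanish in the limit,
and Sobolev's inequality gives
\be
E(\Th')-E(\Th)\ge c\|d\|_6^2-C\|\tau\|_{6/5}^2 \label{gap}
\ee
with positive absolute constants. In particular the harmonic map $\Th_\ell$
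minimizes $E$.

To compare different rods it is convenient to use
\be
I(\Th)=\lim_{\eps\to0}\left[\int_{\rho>\eps}
\Bigl(\rho|\nabla\Th|^2+2u_\rho+\frac1\rho\Bigr)d\rho\,dz+|H|\ln\eps\right]
+2\int_Hu\,dz . \label{I}
\ee
The integrand equals
$\rho(|\nt\Th|^2+2\nabla U_0\cdot\nabla\bar u+|\nabla U_0|^2)$, and the middle
term integrates to $-2\int_H\bar u\,dz$. Thus $I=E+I_0(\ell)$, where $I_0$ is
the value of $I$ for the static vacuum solution.

For a harmonic map, (\ref{nu}) shows that the integrand in (\ref{I}) is the
two-dimensional divergence of $2\rho\nabla U-\rho\nabla\alpha+\alpha\nabla\rho$.
Both $\rho U_\rho$ and $\rho\alpha_\rho$ are bounded and tend to $1$ on $H$ and
to $0$ on the axis rods, and (\ref{cont}) justifies passing to the limit near
the poles. We obtain
\be
I(\Th_\ell)=4M-\sum L_i\alpha_i-\sum2\s_i(1+\nu_i),\qquad
W=-I(\Th_\ell)+\sum2\s_i(\ln4\pi\s_i-1). \label{WI}
\ee
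A single Schwarzschild rod has $I_0=2\s(1-\ln4\s)$, and in (\ref{I}) each pair
of rods adds $2\int_{H_i}U_j\,dz$ to $I_0$. Hence
\be
W=\sum_i2\s_i(\ln16\pi\s_i^2-2)
+\sum_{i<j}\int_{H_i}\int_{H_j}\frac{dz\,dz'}{|z-z'|}-E(\Th_\ell). \label{WE}
\ee

\medskip\noindent{\it 2. Moving the poles.}
A {\it test pair} $f=(\eta,\xi)$ consists of two smooth compactly supported
functions on the closed half-plane, independent of $\rho$ for small $\rho$,
such that near each pole $z_j$ we have $\eta=0$ and $\xi=x_j$, a constant. For
small $t$ the map
\be
\Psi_t(\rho,z)=(b\rho,Z),\qquad b=1+t\eta,\qquad Z=z+t\xi,
\ee
is a diffeomorphism. If $\Th=\Th_\ell$, then $\Th_t=\Th\circ\Psi_t^{-1}$ is
admissible for the poles $z_j+tx_j$, whose rod lengths we denote by $\ell_t$.
Put
\be
\theta=d\xi-\eta\,dz,\qquad d\eta\wedge\theta=\jmath\,d\rho\wedge dz .
\ee
The Jacobian matrix of $\Psi_t$ is $bA$, where $A=1+B$ and $B$ has the rows
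$t\rho\,d\eta/b$ and $t\theta/b$.

We pull the integral (\ref{I}) for $\Th_t$ back by $\Psi_t$. Its first term
becomes
\[
\rho b\,|d\Th A^{-1}|^2\det A=\rho b\left[|d\Th BA^{-1}|^2\det A
+2\langle d\Th\,{\rm adj}A,d\Th\rangle
-|\nabla\Th|^2({\rm tr}A-1+\det B)\right].
\]
Here $b$, $b\,{\rm adj}A$ and $b\,{\rm tr}A$ are affine in $t$, and
$\det B=t^2\rho\jmath/b^2$. The other two terms become
\[
(2\,du+d\ln\rho)\wedge dZ+t\,d\eta\wedge dz+\frac{t^2}b\,d\eta\wedge\theta .
\]
The domain becomes $b\rho>\eps$. Replacing it by $\rho>\eps$ produces, in the
limit, the extra term $\int_H(1+t\xi_z)\ln b\,dz$. The remaining terms of
(\ref{I}) are affine in $t$.

By (\ref{adm}), the integrands that are not affine in $t$ are bounded together
with their $t$-derivatives, and they have compact support. We may therefore
expand in $t$. Since $\Th_{\ell_t}$ minimizes $I$, (\ref{WI}) gives
\be
W(\ell_t)\ge W(\ell)+t\,W_1(f)-t^2q(f)+O(t^3), \label{barrier}
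\ee
where $W_1$ is linear in $f$ and
\begin{gather}
q(f)=\int\left[G(d\eta,\theta)+(1-\rho^2|\nabla\Th|^2)\jmath\right]
+\int_H\Bigl(\eta\xi_z-\frac{\eta^2}2\Bigr)dz
-\sum_i\frac{(x_{2i}-x_{2i-1})^2}{4\s_i}, \label{q}\\
G(y_1,y_2)=\rho\,|y_1\rho\Th_\rho+y_2\Th_z|^2 .
\end{gather}
When a quadratic form such as $G$ is applied to a pair of one-forms, it is
summed over their $\rho$ and $z$ components.

If all $x_j$ vanish, the rods do not move. Then (\ref{gap}), applied to $\Th$
and $\Th_t$, and Fatou's lemma give
\be
q(f)\ge c\|V_f\|_6^2,\qquad V_f=\eta\rho\Th_\rho+\xi\Th_z
\qquad(\hbox{all }x_j=0). \label{pos}
\ee

To find the gradient of $W$, take $\eta=0$ and let $\xi$ depend linearly on the
$x_j$. The tension of $\Th_t$ is supported in a compact set away from the
poles, where it is bounded by $C|t|(|\Th_z|+|\nabla\Th_z|)$. On this set
$|\Th_z|$ is bounded. The Bochner inequality
$\Delta|\Th_z|^2\ge2|\nabla\Th_z|^2$ then shows that $\nabla\Th_z$ is square
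integrable there. Applying (\ref{gap}) in both directions, we get
$I(\Th_{\ell_t})=I(\Th_t)+O(t^2)$, uniformly for bounded $x_j$. So $W$ is
differentiable.

By (\ref{nu}), the part of the pulled-back integrand that is linear in $t$ is
$(d\nu+2\,du+d\ln\rho)\wedge d\xi=d\alpha\wedge d\xi$. Its integral over
$\rho>\eps$ is $-\int\alpha(\eps,z)\xi_z\,dz$. Adding
$\int_H(\ln\eps+2u)\xi_z\,dz$, we find
$dI=-\sum\alpha_i\,dL_i-\sum\nu_i\,d(2\s_i)$. In view of (\ref{WI}), this says
that the gradient of $W$ is $P$.

\medskip\noindent{\it 3. A gradient bound.}
Let $n$ be the sum of the two singular values of $\rho\,d\Th$. We claim that
for $\rho>0$
\be
n^2=\rho^2|\nabla\Th|^2+2\sqrt{\det G}<1. \label{n}
\ee
By (\ref{adm}), $n-\rho|\nabla u_0|$ tends to zero on the axis and at infinity.
Thus $n\to1$ on the axis rods and at infinity, $n\to0$ on $H$, and
$n^2=(s+\zeta)/2s+o(1)$ at the poles. If the claim were false, $n$ would attain
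an interior maximum $n_0\ge1$.

Let $D$ be the pulled-back connection and ${\cal R}$ the curvature tensor of
$g$. The vectors $X=\rho\Th_\rho$ and $Y=\rho\Th_z$ satisfy
\be
D_\rho X+D_zY=0,\qquad D_\rho Y-D_zX=Y/\rho . \label{XY}
\ee
With ${\cal L}=\rho^2(D_\rho^2+D_z^2)-\rho D_\rho$, differentiation gives
\[
{\cal L}X={\cal R}(Y,X)Y,\qquad {\cal L}Y={\cal R}(X,Y)X-Y .
\]
Fix a point where $n>0$. By polar decomposition there are orthonormal vectors
$e_1,e_2$ at that point such that
\[
X=a_1e_1+a_3e_2,\qquad Y=a_3e_1+a_2e_2,\qquad n=a_1+a_2,\qquad
\delta:=a_1a_2-a_3^2\ge0 .
\]
Extend $e_1,e_2$ by parallel transport along rays from the point, and put
\[
n_1=\langle X,e_1\rangle+\langle Y,e_2\rangle,\qquad
n_2=\langle X,e_2\rangle-\langle Y,e_1\rangle,\qquad
\phi=\sqrt{n_1^2+n_2^2}.
\]
Then $\phi\le n$, because $\phi$ is the value of $n_1$ in a rotated frame.
Equality holds at the chosen point.

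Let $K\le-1$ be the curvature of the plane spanned by $e_1,e_2$. At the chosen
point the equations above give
\[
{\cal L}n_1=-K\delta n-a_2,\qquad
\rho\,\partial_zn_2=\rho\phi_\rho-a_2,\qquad
\rho\,\partial_\rho n_2=-\rho\phi_z-a_3 .
\]
There we also have $n{\cal L}\phi=n{\cal L}n_1+\rho^2|\nabla n_2|^2$ and
$a_2^2+a_3^2-na_2=-\delta$. Therefore
\be
n{\cal L}\phi+2\rho(a_2\phi_\rho-a_3\phi_z)\ge\delta(n^2-1).
\ee
Near a maximum point the right-hand side is at least $-C(n_0-n)$. The strong
maximum principle, in Calabi's form for functions with smooth lower barriers
\cite{Cal}, gives $n\equiv n_0$. This contradicts $n\to0$ on $H$ and proves
(\ref{n}).

\medskip\noindent{\it 4. Choice of the deformation.}
Fix the displacements $x_j$, and put
\[
\mu=1-n^2\in(0,1],\qquad G_0(y_1,y_2)=sy_1^2+y_2^2/s .
\]
We have $G\le CG_0$, since $\rho|\Th_\rho|\le1$, $|\Th_z|\le C/s$ and
$\rho\le s$. We shall construct test pairs $f_m$ with these displacements such
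that, for some $c_0>0$,
\be
\limsup_{m\to\infty}\left[q(f_m)+c_0\int\mu^2G_0(d\eta_m,\theta_m)\right]\le0 .
\label{seq}
\ee

For $0<\eps<1$ let $G^\eps=G+(c_0\mu^2+\eps)G_0$. Its determinant is at most
$\det G+C(c_0\mu^2+\eps)$. If $c_0$ is small, (\ref{n}) therefore gives
\be
2\sqrt{\det G^\eps}\le1-\rho^2|\nabla\Th|^2+C\sqrt\eps . \label{det}
\ee
Complete the square as
$G^\eps=G^\eps_{22}[(y_2+ay_1)^2+k^2y_1^2]$ with $k>0$. For fixed $\eps$, the
ratios $|a|/s$, $k/s$ and $s/k$ are bounded.

Let $x(z)$ be a compactly supported piecewise linear function, linear on each
$H_i$, with $x(z_j)=x_j$. We solve the Beltrami-type system
\be
\theta=-a\,d\eta-k\,{*d\eta},\qquad \xi(0,z)=x(z), \label{Bel}
\ee
where $*d\rho=dz$ and $*dz=-d\rho$.

Let ${\cal H}$ be the space of functions with
$\int(s|\nabla\phi|^2+\phi^2/s)<\infty$. The radial Hardy inequality near the
poles and at infinity, with Poincar\'e's inequality in between, has two
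consequences. First, $(\int s|\nabla\phi|^2)^{1/2}$ is an equivalent norm on
${\cal H}$. Second, any function for which this integral is finite lies in
${\cal H}$ after subtraction of a constant. Cutting off and smoothing shows
that the functions $\eta$ allowed in test pairs are dense in ${\cal H}$. The
trace on the axis is square integrable, since
$\int\phi(0,z)^2dz=-2\int\phi\phi_\rho$.

Consider the problem of finding $\eta\in{\cal H}$ with
\be
\int(\eta\,dz-a\,d\eta-k\,{*d\eta})\wedge d\phi=\int x'(z)\phi(0,z)\,dz
\qquad\hbox{for all }\phi\in{\cal H}. \label{weak}
\ee
The left-hand side is a bounded bilinear form. For $\phi=\eta$ it equals
$\int k|\nabla\eta|^2+\frac12\int\eta(0,z)^2dz$, so it is coercive. The
Lax-Milgram theorem gives a solution, and taking $\phi=\eta$ shows that
\be
\int k|\nabla\eta|^2\le\frac12\int x'^2dz, \label{jac}
\ee
independently of $\eps$.

To recover $\xi$, let $\tilde x$ be $x(z)$ times a cutoff in $\rho$ equal to
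$1$ near $\rho=0$, and put
\[
\varpi=\eta\,dz-a\,d\eta-k\,{*d\eta}-d\tilde x .
\]
Then $\int|\varpi|^2/s<\infty$, and (\ref{weak}) says that
$\int\varpi\wedge d\phi=0$ for all $\phi\in{\cal H}$. Suppose a one-form
$\varpi'$ with $\int s|\varpi'|^2<\infty$ annihilates, under this pairing, the
differentials of all smooth functions compactly supported in $\rho>0$. Then it
is closed, so it equals $d\phi$ with $\phi\in{\cal H}$, and it annihilates
$\varpi$. By duality, $\varpi$ is a limit of such differentials in the norm
$(\int|\cdot|^2/s)^{1/2}$. Thus $d\xi=d\tilde x+\varpi$ solves (\ref{Bel}).

The function $x$ can be approximated by uniformly Lipschitz smooth functions
that equal $x_j$ near $z_j$, with derivatives converging almost everywhere.
Hence the solution is a limit of test pairs in the norm
$(\int G_0(d\eta,\theta))^{1/2}$, with $\eta(0,z)$ and $\xi_z(0,z)$ converging
in $L^2$. Both terms in (\ref{seq}) are continuous under this convergence, so
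it is enough to evaluate them on the solution.

By (\ref{Bel}),
\[
\jmath=-k|\nabla\eta|^2,\qquad
G^\eps(d\eta,\theta)=2\sqrt{\det G^\eps}\,|\jmath| .
\]
The sum in (\ref{q}) equals $\frac12\int_Hx'^2dz$. Hence (\ref{det}) and
(\ref{jac}) give
\[
q+c_0\int\mu^2G_0(d\eta,\theta)\le C\sqrt\eps\int|\jmath|
-\frac12\int_H(\eta-x')^2dz\le C'\sqrt\eps .
\]
Letting $\eps\to0$ proves (\ref{seq}).

\medskip\noindent{\it 5. Strict convexity.}
Suppose that the $x_j$ are not all equal. We claim that some test pair with
these displacements has $q<0$.

Assume the contrary. Then (\ref{seq}) shows that $q(f_m)\to0$ and that
$d\eta_m,\theta_m\to0$ in $L^2_{\rm loc}(\rho>0)$. By Poincar\'e's inequality
there are constants $a_m,b_m$ such that $\eta_m-b_m$ and $\xi_m-a_m-b_mz$ tend
to zero locally. Hence
\[
V_{f_m}-a_m\Th_z-b_m\,r\Th_r\to0\qquad\hbox{in }L^2_{\rm loc}(\rho>0).
\]
Since $q$ is a quadratic form,
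\[
q(f_m-f_1)=2q(f_m)+2q(f_1)-4q\bigl(\tfrac12(f_m+f_1)\bigr)\le C .
\]
By (\ref{pos}), $V_{f_m}-V_{f_1}$ is bounded in $L^6$.

At infinity $|r\Th_r|\to1$ and $|\Th_z|\to0$, while at the poles
$|\Th_z|\sim1/2s$. These two fields are thus linearly independent, and a
subsequence of $(a_m,b_m)$ converges to some $(a_\infty,b_\infty)$ with
\[
a_\infty\Th_z+b_\infty r\Th_r-V_{f_1}\in L^6 .
\]
Integrability at infinity forces $b_\infty=0$. Near $z_j$ the field then equals
$(a_\infty-x_j)\Th_z$, so integrability there forces $x_j=a_\infty$ for every
$j$. This contradiction proves the claim.

By (\ref{barrier}), the restriction of $W$ to a line, minus any affine
function, can therefore have no local maximum. So $W$ is strictly convex, and
Theorem 1 is proved.

\section{Some physical properties of the $N$-black-hole solution}

For two distinct configurations with the same $J_i$ and $Q_i$, Theorem 1 gives
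$W(\ell)-W(\ell')>P'\cdot(\ell-\ell')$. This is a finite version of the first
law:
\be
M'-M>\sum_{i=1}^N\frac{\s_i}2\ln\frac{S_i'}{S_i}
-\sum_{i=1}^{N-1}\frac{L_i}4\ln\frac{1+4\F_i'}{1+4\F_i}. \label{mass}
\ee

To find out which values of the parameters occur, we need the bound
\be
0\le E(\Th_\ell)\le C, \label{Ebound}
\ee
with $C$ independent of $\ell$. Introduce prolate coordinates for each horizon:
$R_i$ is half the sum of the distances to its poles, and
$\rho=(R_i^2-\s_i^2)^{1/2}\sin\vartheta_i$, with $\vartheta_i=0$ on the axis
above it. Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ near
$\pi$. The map
\[
\bar u=\sum\ln\frac{R_i}{1+R_i},\qquad
(v,\Phi)=p_0+\sum(p_i-p_{i-1})\chi(\vartheta_i)
\]
is admissible. Since $e^{u_0}\le e^{U_i}/\rho=1/[(R_i+\s_i)\sin\vartheta_i]$,
it satisfies $e^u\le1/[(1+R_i)\sin\vartheta_i]$ for each $i$. Moreover,
\[
\rho|\nabla\vartheta_i|^2d\rho\,dz=\sin\vartheta_i\,dR_i\,d\vartheta_i,\qquad
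|\nabla R_i|^2\le R_i^2|\nabla\vartheta_i|^2 .
\]
Its energy is therefore at most $C\int_0^\infty(1+R)^{-2}dR$, which proves
(\ref{Ebound}).

\begin{theorem}
With the other rod lengths fixed, $\F_i$ decreases strictly from $+\infty$ to
$0$ as $L_i$ increases from $0$ to $\infty$. For arbitrary positive values of
the products $\kappa_iS_i$ and of the forces $\F_1,\dots,\F_{N-1}$ there is
exactly one configuration.
\end{theorem}

To prove this, fix the $\s_j=\kappa_jS_j/4\pi$. The double integrals in
(\ref{WE}) remain finite when the rods touch. By (\ref{Ebound}), $W$ is
therefore bounded uniformly in the $L_j$, and locally uniformly in the $\s_j$.
Since $W$ is strictly convex, $\alpha_i=\partial W/\partial L_i$ increases
strictly with $L_i$, and
\be
-C/L_i\le\alpha_i<0,\qquad \ln S_i\le C,
\ee
with $C$ independent of all the $L_j$. In particular, we recover the positivity
of the forces \cite{HKWX1,HKWX2}.

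On the other hand, $u\le u_0\le U_i+U_{i+1}-\ln\rho$, so (\ref{pole}) gives
\be
S_i(1+4\F_i)\ge16\pi\s_i^2\left(1+\frac{2\s_{i+1}}{L_i}\right).
\ee
Thus $\F_i\to\infty$ as $L_i\to0$ and $\F_i\to0$ as $L_i\to\infty$, uniformly
in the other separations.

Given numbers $\alpha_i^\circ<0$, minimize $W-\sum\alpha_i^\circ L_i$ over a
box $\eps\le L_i\le1/\eps$. For small $\eps$, the signs of the derivatives
exclude a minimum on any face. At the interior minimum
$\alpha_i=\alpha_i^\circ$. Uniqueness follows from Theorem 1, and Theorem 2 is
proved.

We turn to the Gabach Clement inequality \cite{Gab}, which we write as
$\hat S_i\ge\Se_i$, where
\be
\hat S_i=S_i\sqrt{(1+4\F_{i-1})(1+4\F_i)},\qquad
\Se_i=\sqrt{(8\pi J_i)^2+(4\pi|Q_i|^2)^2}.
\ee

\begin{theorem}
With the centers of the horizons and the other $\s_j$ fixed, $\hat S_i$
increases strictly with $\s_i$. Moreover, $\hat S_i\to\Se_i$ along any sequence
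of configurations in which $\s_i\to0$, the other $\s_j$ stay bounded, and the
$L_j$ stay in a compact subset of $(0,\infty)$. In particular, $\hat S_i>\Se_i$
in every configuration.
\end{theorem}

The first statement follows from Theorem 1, because along this variation
$dW/d\s_i=2\ln S_i-\alpha_{i-1}-\alpha_i=2\ln\hat S_i$. For the second, center
$H_i$ at the origin and write $\s=\s_i$. Fix $r_0$ such that the ball $r<4r_0$
meets no other horizon, and assume $\s<r_0$. The constants below are uniform
along the sequence.

By (\ref{Ebound}) and Sobolev's inequality there is a height
$z_0\in(2r_0,3r_0)$ at which
$\int_0^\infty\rho(|\nt\Th|^2+\bar u^6)\,d\rho\le C$. On this line, for
$\rho\le1$, we have $|\bar u|\le C+C|\ln\rho|^{1/2}$, and hence
$e^{-u}\le C\rho^{1/2}$. Integrating $\Phi_\rho$ and then $\omega_\rho$ from
the axis with the Cauchy-Schwarz inequality shows that $\Th(1,z_0)$ stays in a
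compact set. Since $\rho|\nabla\Th|<1$, the distance of $\Th$ from a fixed
point $o$ satisfies
\be
{\rm dist}(\Th,o)\le C+|\ln\rho|\qquad\hbox{for }r<4r_0. \label{log}
\ee

The Busemann function of the ideal point $p=0$ is
\be
\beta=u+\ln\left|e^{-2u}+|\Phi|^2+2iv\right|,
\ee
and it satisfies ${\rm Hess}\,\beta\ge g-d\beta^2$.

Suppose first that $\Se_i>0$. Let $\beta_+$ and $\beta_-$ be the translates of
$\beta-\frac12\ln(\Se_i/\pi)$ to $p_i$ and $p_{i-1}$. Their sum takes its
minimum on the geodesic joining these two points. This minimum is zero, as one
sees by approaching an end of the geodesic and using
$\bigl|4|Q_i|^2+8iJ_i\bigr|=\Se_i/\pi$. Define
\[
h_\pm=\beta_\pm(\Th)\pm\lambda,\qquad
\lambda=\frac12\ln\frac{r_-+z+\s}{r_+-z+\s},\qquad
r_\pm=\sqrt{\rho^2+(z\mp\s)^2}.
\]
The harmonic function $\lambda$ cancels the singularities of $\beta_\pm(\Th)$.
The functions $h_\pm$ are therefore locally bounded and subharmonic in the
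ball, and $h=h_++h_-\ge0$. By (\ref{log}), $h_\pm\le C(1+|\ln\rho|)$. The mean
value inequality bounds $h_\pm$ uniformly from above for $r<2r_0$, and then
$h\ge0$ bounds them from below.

The function $h_+$ is continuous at the upper pole and $h_-$ at the lower one.
By (\ref{pole}),
\be
h_+(0,\s)+h_-(0,-\s)=\ln(\hat S_i/\Se_i). \label{ratio}
\ee
We must show that the left-hand side tends to zero.

The spherical means of $h$ are bounded and nondecreasing in the radius. We can
therefore choose radii $r_1\in[\sqrt{\s r_0},r_0/4]$ such that the difference
of the means at $4r_1$ and $2r_1$ tends to zero. Then $\s/r_1\to0$ and
$r_1^{-1}\int_{r<2r_1}\Delta h\,dV\to0$.

Rescale the coordinates by $r_1$. On compact sets off the axis both
$\beta_\pm(\Th)$ are bounded, which confines $\Th$ to a compact set. A
subsequence converges smoothly off the axis to a harmonic map $\Th_\infty$ with
$\Delta h=0$ for $r<2$. By the Hessian inequality, the image of $d\Th_\infty$
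is parallel to the gradients of both $\beta_+$ and $\beta_-$. Where
$d\Th_\infty\ne0$ these gradients are thus opposite, so $\Th_\infty$ lies on
the geodesic and $h=0$. Such points are dense, because $\Th_\infty$ is analytic
and is not constant: $h_+$ is bounded and $\lambda$ is not. Hence $h\equiv0$ in
the limit. Bounded convergence and the mean value inequality now give
$\sup_{r\le r_1}h\to0$.

Let $\tilde h_\pm$ be the harmonic functions in $r<r_1$ with the boundary
values of $h_\pm$. The differences $\tilde h_\pm-h_\pm$ are nonnegative, and
their sum is at most $\sup_{r\le r_1}h$. Each $\tilde h_\pm$ is uniformly
bounded, so it varies by $O(\s/r_1)$ over the horizon. Finally,
$\tilde h_++\tilde h_-\to0$. The left-hand side of (\ref{ratio}) therefore
tends to zero.

If $\Se_i=0$, take $p_{i-1}=p_i=0$. The subharmonic function
$\beta(\Th)+U_i-\ln\rho$ is uniformly bounded above, for the same reason as
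$h_\pm$. By (\ref{pole}), its value at a pole is
$\frac12\ln[S_i(1+4\F)/16\pi\s^2]$. Hence $\hat S_i=O(\s^2)$, which completes
the proof of Theorem 3.

An isolated KN black hole is subextreme precisely when its area exceeds $\Se$.
The next result says that any $N$ such black holes can be placed at any
separations.

\begin{theorem}
For arbitrary $J_i$, $Q_i$, $S_i>\Se_i$ and $L_i>0$ there is exactly one
configuration. With the areas and the other separations fixed, $\F_i$ decreases
strictly with $L_i$.
\end{theorem}

Uniqueness and monotonicity follow from (\ref{mono}). For existence we need a
lower bound on the areas. By (\ref{nu}) and (\ref{n}), $\nu_\rho\le1/\rho$.
Since $\nu-\ln\rho=\alpha-2U$ vanishes at infinity, we get $\nu\ge\ln\rho$.
Also $\Delta\nu=-2|\Th_z|^2\le0$, and $\nu$ is smooth across $H_i$. Averaging
over spheres about the center of $H_i$, with radii increasing to $\s_i$, gives
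$\nu_i\ge\ln2\s_i-1$. Hence $S_i\ge2\pi\s_i^2$.

Now let $S_i^\circ>\Se_i$ be the prescribed areas. With the $L_j$ fixed,
minimize $W-\sum2\s_i\ln S_i^\circ$ over a box $\eps\le\s_i\le\Lambda$. For
large $\Lambda$, the bound just proved gives $S_i>S_i^\circ$ on the face
$\s_i=\Lambda$. For small $\eps$, the positivity of the forces and Theorem 3
give $S_i\le\hat S_i<S_i^\circ$ on the face $\s_i=\eps$. The minimum is
therefore interior, and there $S_i=S_i^\circ$. This proves Theorem 4.

For the BM solution the parametrization by areas and force can be made
explicit. Let $m$, $\pm J$, $Q$ and $S$ be the Komar mass, angular momentum,
electric charge and area of a constituent, and let $R$ be the distance between
the centers. The formulae of \cite{MRR} give
\[
\varkappa:=\sqrt{\frac{4\F}{1+4\F}}=\frac{2\sqrt{m^2-Q^2}}R,\qquad
\frac S{4\pi}={\cal T}+\sqrt{{\cal T}^2-\frac{Q^4+4J^2}{1+4\F}},
\]
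where ${\cal T}=2m^2-Q^2+2\varkappa m\sqrt{m^2-Q^2}$. Hence
\be
2m^2-Q^2+2\varkappa m\sqrt{m^2-Q^2}
=\frac1{8\pi}\left[S+\frac{(\Se)^2}{(1+4\F)S}\right]. \label{BM}
\ee
The left-hand side increases with $m$, so $S$, $J$, $Q$ and $\F$ determine $m$
and $R$, in agreement with Theorem 1. For $\F\to0$, (\ref{BM}) becomes the
Christodoulou-Ruffini formula \cite{CRu}.

\section{Conclusions}

The physical parametrization and the saturation property found in \cite{MRR}
for two identical counter-rotating black holes both have counterparts for
arbitrary aligned systems. The areas, angular momenta, charges and forces
determine a configuration without reference to coordinates. If the forces are
replaced by the separations, every collection of subextreme KN data occurs
exactly once. If instead the areas are replaced by the products $\kappa_iS_i$,
the only restrictions are that these products and the forces be positive. The
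attraction established in \cite{HKWX1,HKWX2} is strengthened to strict
monotonicity in the distance, whatever the spins and charges.

Extreme horizons have been treated here only as limits, and we make no
uniqueness claim in terms of Komar masses. We have also not determined the
exact range of the areas and forces when both are prescribed. In (\ref{BM}) the
right-hand side must exceed $Q^2$, which does not follow from the Gabach
Clement inequality. This suggests that the range is bounded by further
inequalities involving several neighboring black holes.

\appendix
\section{Behavior at the axis and at infinity}

Finer regularity is known in the interior of the axis rods \cite{Ngu}. We give
a direct proof of (\ref{adm}) that also covers the poles and infinity.

Work near a point of $\overline\Gamma_i$ and take $p_i=0$. Let $y$ be the
hyperbolic sine of the distance from $\Th$ to the geodesic $v=\Phi=0$. By
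Weinstein's theorem, $y$ and $\bar u$ are bounded, so $y$ is comparable to
$e^u|\Phi|+e^{2u}|v|$. Hessian comparison for curvature at most $-1$ gives
$\Delta y\ge|\nabla\Th|^2y$ in the weak sense. The field equation
\be
\Delta u=2e^{4u}|\omega|^2+e^{2u}|\nabla\Phi|^2 \label{ueq}
\ee
gives $\Delta e^{-u}\le|\nabla\Th|^2e^{-u}$. Therefore
\be
{\rm div}\bigl(e^{-2u}\nabla(e^uy)\bigr)\ge0 . \label{sub}
\ee

In the half-plane, the weight in (\ref{sub}) is $\rho e^{-2u}$. Near an
interior point of $\Gamma_i$ it is comparable to $\rho^3$, so (\ref{sub}) lifts
to a uniformly elliptic inequality in $\mathbb R^4\times\mathbb R$. Near a
pole, use the conformal coordinates $\rho_1=\sqrt{s-\zeta}$ and
$\rho_2=\sqrt{s+\zeta}$. The weight is then comparable to $\rho_1^3\rho_2$, and
(\ref{sub}) lifts to $\mathbb R^4\times\mathbb R^2$.

In both cases the lifted axis rod has codimension four, and $e^uy$ grows at
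most like the inverse distance to it. Caccioppoli's inequality with a cutoff at
this set shows that $e^uy\in H^1_{\rm loc}$. As the set has zero capacity,
$e^uy$ is a subsolution across it. The local maximum principle (Theorem 8.17 of
\cite{GTr}) then gives $y\le Ce^{-u}$.

Consider a point at distance $\varrho$ from the axis rods, and the ball of
radius $\varrho/2$ about it. Rescale this ball to unit size and apply the
isometry $(u,v,\Phi)\mapsto(u-c,e^{2c}v,e^c\Phi)$, where $c$ is the value of
$u$ at the center. The resulting harmonic map is uniformly bounded, so its
derivatives are bounded in the interior \cite{Che}. The equations for $v$ and
$\Phi$ can then be read as a homogeneous linear elliptic system with bounded
coefficients. Interior estimates give
\be
e^u|\nabla\Phi|+e^{2u}|\omega|\le C\varrho^{-1}\sup y\le Cs^{-1/2},
\label{grad}
\ee
where we used that $e^{-2u}$ is comparable to $\varrho^2/s$ in bounded regions.

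Outside a large ball, the distance from $\Th$ to the KN map is bounded,
subharmonic and tends to zero, so it is $O(1/r)$. Hence $y=O(1/r)$ in the cone
$z>-r/2$ for $i=N$, and in the cone $z<r/2$ for $i=0$. The preceding argument
on rescaled annuli gives $y\le C\rho/r^2$ in slightly smaller cones. The
left-hand side of (\ref{grad}) is therefore $O(r^{-2})$.

Finally, $\bar u$ is bounded and vanishes at infinity, and (\ref{ueq}) gives
$0\le\Delta\bar u\le C\min(s^{-1},s^{-4})$. Thus $\bar u$ is the Newtonian
potential of this integrable source. It follows that $\bar u\le0$, that
$|\nabla\bar u|$ is $O(|\ln s|)$ at the poles and $O(r^{-2})$ at infinity, and
that $r^2U_r$ has a constant limit. This proves (\ref{adm}) and the statements
following it.

\begin{thebibliography}{99}

\bibitem{BMa} Bret\'on N and Manko V S \J{1995}{Class. Quantum Grav.}{12}{1969}

\bibitem{MRR} Manko V S, Rabad\'an R I and Ruiz E 2013 The Bret\'on-Manko
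equatorially antisymmetric binary configuration revisited, arXiv:1302.7110

\bibitem{Gab} Gabach Clement M E \J{2012}{Class. Quantum Grav.}{29}{165008}

\bibitem{Cab1} Cabrera-Munguia I 2018 Unequal binary configurations of
interacting Kerr black holes, arXiv:1806.05442

\bibitem{MRu} Manko V S and Ruiz E \J{2019}{Phys. Lett. B}{794}{36}

\bibitem{Cab2} Cabrera-Munguia I 2021 Unequal binary configurations of
interacting Kerr-Newman black holes, arXiv:2110.00679

\bibitem{KZe} Krtou\v s P and Zelnikov A 2019 Thermodynamics of two black
holes, arXiv:1909.13467

\bibitem{GMR} Garc\'\i a-Compe\'an H, Manko V S and Ram\'\i rez-Valdez C J 2020
Thermodynamics of two aligned Kerr-Newman black holes, arXiv:2008.01213

\bibitem{GLS} Gregory R, Lim Z L and Scoins A 2020 Thermodynamics of many black
holes, arXiv:2012.15561

\bibitem{Wei} Weinstein G \J{1996}{Commun. Partial Diff. Eq.}{21}{1389},
arXiv:gr-qc/9412036

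\bibitem{HKWX1} Han Q, Khuri M, Weinstein G and Xiong J 2026 Kerr black hole
uniqueness, arXiv:2608.23325

\bibitem{HKWX2} Han Q, Khuri M, Weinstein G and Xiong J 2026 Electrovacuum
black hole uniqueness, arXiv:2609.11140

\bibitem{LSu} Li M and Sun S 2025 Gravitational instantons and harmonic maps,
arXiv:2507.15284

\bibitem{ADN} Andersson L, Dahl M and Nilsson G 2026 Toric gravitational
instantons with four fixed points, arXiv:2611.05333

\bibitem{Aks} Aksteiner S 2026 Pure spinor factorization of Belinski-Zakharov
solitons and regular gravitational instantons, arXiv:2611.03750

\bibitem{SZh} Schoen R and Zhou X \J{2013}{Ann. Henri Poincar\'e}{14}{1747}

\bibitem{Cal} Calabi E \J{1958}{Duke Math. J.}{25}{45}

\bibitem{CRu} Christodoulou D and Ruffini R \J{1971}{Phys. Rev. D}{4}{3552}

\bibitem{Ngu} Nguyen L \J{2011}{Commun. Math. Phys.}{301}{411}

\bibitem{GTr} Gilbarg D and Trudinger N S 2001 {\it Elliptic Partial
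Differential Equations of Second Order} (Berlin: Springer)

\bibitem{Che} Cheng S Y \J{1980}{Proc. Symp. Pure Math.}{36}{147}

\end{thebibliography}
\end{document}
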